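\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gM}{\mathcal{M}}
\newcommand{\gE}{\mathcal{E}}
\newcommand{\gI}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
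\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Forms with Arbitrary Coefficients on $\N Q$-manifolds]{Differential Forms with Values in Arbitrary Vector Bundles on $\N Q$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vitagliano encoded differential forms on an $\N$-manifold, with values in a vector bundle generated in a single degree, by pairs of operators called Spencer data. We give such a description for every graded vector bundle and in every degree. It needs one more axiom, which is in general necessary even for trivial coefficients, and we find a sharp bound on the degree above which this axiom is redundant, with at most one explicit exception. We then prove Vitagliano's conjecture that compatibility with a homological vector field can be expressed by higher brackets. Namely, on iterated Spencer data the Lie derivative along the homological derivation is a Chevalley--Eilenberg differential: that of an $L_\infty$-algebroid when a splitting is chosen, and that of Getzler's higher derived brackets when it is not. This extends Spencer operators, IM forms with values in VB-algebroids, and the Weil complex with coefficients to higher Lie algebroids and to representations up to homotopy of any length.
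\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Many compatibility conditions in Lie theory reduce, in graded geometry, to a single equation. A Lie algebroid, or a higher Lie algebroid, is an $\N Q$-manifold $(\gM,Q)$. A representation up to homotopy is a graded vector bundle $\gE\to\gM$ with a homological derivation $\bQ$ covering $Q$ \cite{AC12,JMP}. An $\gE$-valued differential form $\omega$ is \emph{compatible} with these data when $L_\bQ\omega=0$. Poisson structures and Courant algebroids \cite{R02}, as well as Jacobi structures, Dirac structures and infinitesimally multiplicative (IM) foliations (see \cite{V16}), arise in this way. In order to use this equation in ordinary differential geometry, one has to express both $\omega$ and $L_\bQ\omega$ through objects living on the degree zero shadow $M$ of $\gM$.

Vitagliano \cite{V16} addressed this problem for bundles $\gE$ generated in one degree. His main theorem encodes $\omega$ by its \emph{Spencer data} $(D,\ell)$, that is, by its Lie derivatives along, and contractions with, vector fields of negative degree. When $\gM$ and $\omega$ have degree one, he deduced that compatible forms are the Spencer operators of Crainic, Salazar and Struchiner \cite{CSS}, which generalize the IM forms of \cite{BC}. He left open the case of a general $\gE$. He also conjectured \cite[Remark 19]{V16} that, in higher degrees, compatibility can be expressed through the Spencer data and the brackets of the $L_\infty$-algebroid determined by a splitting of $\gM$, or, in the absence of a splitting, through Getzler's higher derived brackets \cite{G10}. Several cases have been understood since. On a Lie algebroid, Cabrera and Drummond \cite{CD} treat all degrees, with coefficients in an ordinary representation, extending the Weil algebra of \cite{AC11}. Drummond and Egea \cite{DE} treat degree one, with coefficients in a VB-algebroid, which amounts to a bundle generated in two consecutive degrees. Obster \cite{O26} describes $0$-forms with the latter coefficients as invariant cochains of the fat algebroid. On higher Lie algebroids, scalar forms have been described by means of a splitting and connections \cite{JMP}, and shifted symplectic forms have been classified up to shift two \cite{PS}.

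In this paper no restriction is put on the degrees of $\gM$, $\gE$ or $\omega$. We first show that $\gE$-valued forms are equivalent to triples $(D,\ell,\theta)$, where $(D,\ell)$ satisfies Vitagliano's axioms, $\theta$ is a form on $M$, and one further axiom ties them together (Theorem \ref{T:triple}). The further axiom cannot be omitted even for scalar forms: as stated, \cite[Theorem 10]{V16} can fail when the degree of $\gM$ exceeds that of $\omega$ (Example \ref{E:counter}), although its applications in \cite{V16} are not affected. We then show that $(D,\ell)$ and the original axioms do suffice, for every $\gE$, once the degree of $\omega$ exceeds the largest gap between consecutive degrees of generators. There is at most one exceptional degree, where we compute the defect, and the bound cannot be lowered in general (Theorem \ref{T:pair}). Next, we iterate the Spencer data and obtain a description by ordinary forms on $M$ which involves no choice (Theorem \ref{T:cochain}). Finally, we prove both parts of the conjecture, for arbitrary coefficients, by a single formula (Theorem \ref{T:CE}). Our results are infinitesimal, and we do not discuss integration to higher groupoids.

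Some of the tools are borrowed. Behind Theorems \ref{T:triple} and \ref{T:cochain} is the classical fact that formal sections of a homogeneous bundle form a coinduced module \cite{Bl69}, and Proposition \ref{P:shapiro} is a version of Shapiro's lemma. For Lie algebroids and two-term coefficients, the form $\theta$ and the further axiom appear in \cite{DE}. The exceptional degree in Theorem \ref{T:pair} is analogous to the ``strange derivations'' of the Lie algebra of negative weight vector fields on $\R^n$ found by Grabowska, Grabowski and Ravanpak \cite{GGR}. The common treatment of Voronov's brackets \cite{Vo05} and Getzler's brackets is due to Bandiera \cite{B15}, building on \cite{FM}.

There are three more sections and an appendix. Section \ref{S:data} is about Spencer data, and Section \ref{S:cochains} about their iteration. Homological derivations enter only in Section \ref{S:comp}, which ends with a comparison with the known low degree cases. Appendix \ref{A} contains the linear algebra needed for Theorem \ref{T:pair}.

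\subsection{Notations and Conventions}
Manifolds are connected, and vector bundles have finite rank. The \emph{degree} $|\cdot|$ of a form, or of an operator on forms, is the internal one. The \emph{parity} is the degree plus the form degree, modulo two. Signs follow the Koszul rule for the parity, and a symbol in the exponent of $(-)$ stands for its parity. Given homogeneous $\xi_1,\dots,\xi_r$, we write $\epsilon(\pi)$ for the Koszul sign of a permutation $\pi\in S_r$. If $\{1,\dots,r\}=I\sqcup J$, then $\xi_I$ is the list of the $\xi_i$, $i\in I$, in increasing order, and $\epsilon(I,J)$ is the Koszul sign of $(\xi_I,\xi_J)$. The graded symmetric algebra is denoted by $\Sym$. We put
\[
h(t):=\frac{e^t-1}{t},\qquad \frac1{h(t)}=\sum_{j\ge0}\frac{B_j}{j!}\,t^j=1-\frac t2+\frac{t^2}{12}-\cdots .
\]
Statements of \cite{V16} are numbered as in the arXiv version.

\section{Vector Valued Forms and Their Spencer Data}\label{S:data}

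\subsection{Cartan operators}
Let $\gM$ be an $\N$-manifold and $\gI\subset C^\infty(\gM)$ the ideal generated by functions of positive degree. The shadow $M$ is both the base of a fibration $\gM\to M$ and the submanifold cut out by $\gI$. Let $\gE\to\gM$ be a non-zero graded vector bundle, and let $E=\bigoplus_iE_i$ be its restriction to $M$. After a shift in degree we can assume, and we always will, that
\[
E_i=0\ \text{ for } i<0,\qquad E_0\neq0 .
\]
We put $E_+:=\bigoplus_{i>0}E_i$. The case studied in \cite{V16} is $E_+=0$. The pull-back to $M$ of $\omega\in\Omega(\gM,\gE)$ is denoted by $\omega|_M\in\Omega(M,E)$.

Let $\fD(\gE)$ be the graded Lie algebra of derivations of $\gE$. We denote derivations by $\bX,\bY$ and their symbols by $X,Y\in\fX(\gM)$. Lie derivatives and insertions act on $\Omega(\gM,\gE)$ by
\[
L_\bX(\beta e)=(L_X\beta)e+(-)^{X\beta}\beta\,\bX e,\qquad i_X(\beta e)=(i_X\beta)e,
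\]
where $\beta\in\Omega(\gM)$ and $e\in\Gamma(\gE)$. Both have degree $|X|$, and their parities are opposite. They obey the Cartan identities \cite[Section 2.2]{V16}
\begin{gather}
[L_\bX,L_\bY]=L_{[\bX,\bY]},\qquad [L_\bX,i_Y]=i_{[X,Y]},\qquad [i_X,i_Y]=0,\label{cartan}\\
L_{f\bX}=fL_\bX+(-)^Xdf\,i_X,\qquad i_{fX}=fi_X,\qquad f\in C^\infty(M).\label{cartanf}
\end{gather}
Hence the \emph{Cartan operators} $L_\bX+i_Y$ form a graded Lie algebra $\fg$. We write $\fX_-(\gM)$, $\fD_-(\gE)$ and $\fg_-$ for the parts of negative degree.

A vector field $X$ is \emph{tangent to $M$} if $X(\gI)\subset\gI$. This is automatic if $|X|\geq0$, while for $|X|<0$ it means that $X$ vanishes along $M$. We say that $\bX$ is tangent to $M$ if $X$ is, and that $L_\bX+i_Y$ is tangent to $M$ if $X$ and $Y$ are. Such a derivation induces a derivation $\overline\bX$ of $E$. Such a Cartan operator $\xi$ preserves the submodule generated by $\gI$ and $d\gI$, so it induces an operator $\bar\xi$ on $\Omega(M,E)$:
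\begin{equation}\label{bar}
(\xi\omega)|_M=\bar\xi(\omega|_M).
\end{equation}
The \emph{isotropy algebra} $\fk\subset\fg_-$ consists of the negative degree Cartan operators tangent to $M$. For $\zeta=L_\bX+i_Y\in\fk$, the operator $\bar\zeta$ is the action of the vector bundle endomorphism $\overline\bX$ of $E$.

\subsection{Splittings and the Taylor formula}\label{SS:split}
Define a negatively graded vector bundle $V\to M$ by $\Gamma(V^*)=\gI/\gI^2$. A \emph{splitting} of $(\gM,\gE)$ is a choice of degree preserving, $C^\infty(M)$-linear right inverses of $\gI\to\Gamma(V^*)$ and $\Gamma(\gE)\to\Gamma(E)$. Splittings exist, and a splitting gives identifications
\[
C^\infty(\gM)=\Gamma(\Sym V^*),\qquad \Gamma(\gE)=\Gamma(\Sym V^*\otimes E).
\]
Sections of $V$ then act, by contraction, as commuting derivations of $\gE$. Every derivation $\bX$ is uniquely the sum of a section of $V$, namely the one induced by $\gI\ni f\mapsto X(f)|_M$, and a derivation tangent to $M$. Therefore
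\[
\fg_-=\fa\oplus\fk,\qquad \fa:=\{L_a+i_b: a,b\in\Gamma(V)\},
\]
and $\fa$ is abelian. A splitting also turns negative degree endomorphisms of $E$ into elements of $\fk$. In proofs, we always assume that a splitting has been chosen.

Let $U\subset M$ be a chart over which $V$ and $E$ are trivialized, let $z^a$ be the fiber coordinates of $V$, and let $W$ be the typical fiber of $E$. Over $U$, an $\gE$-valued form is a polynomial in the $z^a,dz^a$ with coefficients in $\Omega(U,E)$. If $\partial_a:=\partial/\partial z^a$, then $L_{\partial_a}$ and $i_{\partial_a}$ are the partial derivatives with respect to $z^a$ and $dz^a$. The $C^\infty(U)$-module of negative derivations is free on the negative degree elements among the $m\partial_a$ and $m\varphi$, where $m$ is a monomial in the $z^a$ and $\varphi$ runs over a homogeneous basis of $\operatorname{End}W$. In particular, $\fD_-(\gE)$ and $\fX_-(\gM)$ are modules of sections of finite rank vector bundles over $M$.

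Let $\fh$ be one of $\fg_-,\fa,\fk$. An $\R$-linear map $S$ from $\fh$ to $\Omega(\gM,\gE)$, or to $\Omega(M,E)$, satisfies the \emph{Leibniz rule} if
\begin{equation}\label{leibniz}
S(L_{f\bX})=fS(L_\bX)+(-)^Xdf\,S(i_X),\qquad S(i_{fX})=fS(i_X)
\end{equation}
for all $f\in C^\infty(M)$.

\begin{lemma}\label{L:linear}
The space of operators $\Omega(M)\cdot\fh$ is a graded Lie algebra over $\Omega(M)$. A map $S$ satisfies the Leibniz rule iff it extends to a map on $\Omega(M)\cdot\fh$ such that $S(\beta\xi)=\beta S(\xi)$ for $\beta\in\Omega(M)$.
\end{lemma}

\begin{proof}
For degree reasons, $L_X$ and $i_X$ vanish on $\Omega(M)$ when $|X|<0$. This gives the first claim. Take local frames $\bX_\mu$, $Y_\nu$ of the derivations and of the vector fields occurring in $\fh$. By \eqref{cartanf}, the $L_{\bX_\mu},i_{Y_\nu}$ generate $\Omega(U)\cdot\fh$. They are independent over $\Omega(U)$: applying a linear relation to sections $e$ of $\gE$ shows that the coefficients of the $L_{\bX_\mu}$ vanish, and applying it to the forms $dz^a e$ shows that the other ones do. A map satisfying \eqref{leibniz} is local and, by \eqref{cartanf}, agrees on $\fh$ with the $\Omega(U)$-linear map having the same values on this basis. These local extensions are unique, hence they glue. The converse follows from \eqref{cartanf}.
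\end{proof}

The same argument applies to graded symmetric multilinear maps that satisfy the Leibniz rule in the first entry. We will use these extensions without further notice.

\begin{definition}\label{D:cochain}
Let $\fh=\fa$ or $\fh=\fg_-$. A \emph{Spencer cochain of type $(n,k)$} on $\fh$ is a family of graded symmetric $\R$-multilinear maps $c:\fh^r\to\Omega(M,E)$, $r\ge0$, satisfying the Leibniz rule in the first entry, and such that
\[
c(\xi_1,\dots,\xi_r)\in\Omega^{k-q}(M,E_{n+|\xi_1|+\dots+|\xi_r|})
\]
whenever $q$ of the $\xi_i$ are homogeneous insertions and the others are homogeneous Lie derivatives.
\end{definition}

The component with no entries is a form $c()\in\Omega^k(M,E_n)$, and the components with more than $n$ entries vanish. So a Spencer cochain is a finite list of multidifferential operators between vector bundles over $M$.

\begin{lemma}[Taylor formula]\label{L:taylor}
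Fix a splitting. Degree $n$ $\gE$-valued $k$-forms $\omega$ correspond bijectively to Spencer cochains of type $(n,k)$ on $\fa$, via
\[
c(\alpha_1,\dots,\alpha_r)=(\alpha_1\cdots\alpha_r\,\omega)|_M .
\]
\end{lemma}

\begin{proof}
The claim is local. By Lemma \ref{L:linear}, a cochain over $U$ is the same as a graded symmetric assignment of values to lists of the operators $L_{\partial_a}$, $i_{\partial_a}$. So the claim is that a polynomial in the $z^a,dz^a$ is determined by its partial derivatives at zero, and that these can be prescribed.
\end{proof}

We call the $(\alpha_1\cdots\alpha_r\,\omega)|_M$ the \emph{Taylor coefficients} of $\omega$.

\subsection{Forms with values in an arbitrary vector bundle}

\begin{definition}
A \emph{Spencer pair of type $(n,k)$} consists of a degree $n$ $\R$-linear map $D:\fD_-(\gE)\to\Omega^k(\gM,\gE)$ and a degree $n$ $C^\infty(M)$-linear map $\ell:\fX_-(\gM)\to\Omega^{k-1}(\gM,\gE)$ such that
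\begin{align*}
D(f\bX)&=fD(\bX)+(-)^Xdf\,\ell(X),\\
D([\bX,\bY])&=L_\bX D(\bY)-(-)^{XY}L_\bY D(\bX),\\
\ell([X,Y])&=L_\bX\ell(Y)-(-)^{X(Y-1)}i_YD(\bX),\\
0&=i_X\ell(Y)-(-)^{(X-1)(Y-1)}i_Y\ell(X),
\end{align*}
for all $\bX,\bY\in\fD_-(\gE)$ and $f\in C^\infty(M)$.
\end{definition}

If $E_+=0$, then $\fD_-(\gE)=\fX_-(\gM)$ and these are the axioms of \cite[Theorem 10]{V16}. We identify a pair with the map $S(L_\bX+i_Y):=D(\bX)+\ell(Y)$ on $\fg_-$. The axioms then say that $S$ satisfies the Leibniz rule and
\begin{equation}\label{cocycle}
S([\xi,\eta])=\xi S(\eta)-(-)^{\xi\eta}\eta S(\xi),\qquad \xi,\eta\in\fg_- .
\end{equation}
Every form $\omega$ determines a Spencer pair $S_\omega(\xi):=\xi\omega$.

\begin{theorem}\label{T:triple}
Let $\gE$ be a graded vector bundle over an $\N$-manifold $\gM$, and let $n,k\ge0$. The formulas
\[
D(\bX)=L_\bX\omega,\qquad \ell(X)=i_X\omega,\qquad \theta=\omega|_M
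\]
establish a one-to-one correspondence between
\begin{itemize}
\item degree $n$ $\gE$-valued $k$-forms $\omega$ on $\gM$, and
\item triples $(D,\ell,\theta)$, where $(D,\ell)$ is a Spencer pair of type $(n,k)$, $\theta\in\Omega^k(M,E_n)$, and
\begin{equation}\label{extra}
D(\bX)|_M=\overline\bX\,\theta,\qquad \ell(X)|_M=0
\end{equation}
for every $\bX\in\fD_-(\gE)$ whose symbol $X$ vanishes along $M$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition \eqref{extra} says that $S(\zeta)|_M=\bar\zeta\theta$ for all $\zeta\in\fk$. By \eqref{bar}, it holds for the triple of a form. The triple determines the Taylor coefficients, so the correspondence is injective.

Now start from a triple. Put $c():=\theta$ and
\[
c(\alpha_1,\dots,\alpha_r):=\bigl(\alpha_1\cdots\alpha_{r-1}S(\alpha_r)\bigr)|_M,\qquad \alpha_i\in\fa,\quad r\geq1.
\]
Since $\fa$ is abelian, \eqref{cocycle} shows that $c$ is graded symmetric. It is therefore a Spencer cochain on $\fa$, and Lemma \ref{L:taylor} provides a form $\omega$ with these Taylor coefficients. Then $\omega|_M=\theta$. Moreover $\alpha\omega=S(\alpha)$ for $\alpha\in\fa$, because both sides have the same Taylor coefficients.

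The Spencer pair $S':=S-S_\omega$ vanishes on $\fa$. By \eqref{extra} and $\fg_-=\fa\oplus\fk$, we have $S'(\xi)|_M=0$ for every $\xi\in\fg_-$. From \eqref{cocycle} we get $\alpha S'(\xi)=S'([\alpha,\xi])$ for $\alpha\in\fa$. Hence
\[
\bigl(\alpha_1\cdots\alpha_rS'(\xi)\bigr)|_M=S'\bigl([\alpha_1,\dots[\alpha_r,\xi]\dots]\bigr)|_M=0,
\]
and $S'=0$ by Lemma \ref{L:taylor}.
\end{proof}

When $E_+=0$ and $n>0$ we have $\theta=0$, but \eqref{extra} is still a condition.

\begin{example}\label{E:counter}
Let $\gM=\R[1]\times\R[2]$, with coordinates $u,p$ of degrees $1,2$, and let $\gE$ be the trivial line bundle. Then $\fX_-(\gM)$ has basis $\partial_u,\ u\partial_p,\ \partial_p$. Take $n=k=1$ and
\[
D=0,\qquad \ell(u\partial_p)=1,\qquad \ell(\partial_u)=\ell(\partial_p)=0 .
\]
This is a Spencer pair, since $M$ is a point and each term of \eqref{cocycle} has negative degree. It does not come from a form, because $i_{u\partial_p}\omega$ is always a multiple of $u$. So \cite[Theorem 10]{V16} needs an additional hypothesis. Its proof uses that a vector field $m\partial_a$, with $m$ a non-constant monomial, has degree greater than $-n$. This is true when the degree of $\gM$ is at most $n$, as in all the applications given there.
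\end{example}

\subsection{When the Spencer pair is enough}
Let $d_1<\dots<d_t$ be the positive degrees in which $\gM$ has coordinates, and let $0=e_0<\dots<e_s$ be the degrees in which $E$ is non-zero. The \emph{gaps} of $(\gM,\gE)$ are the numbers
\[
d_{i+1}-d_i\quad(1\le i<t),\qquad e_{i+1}-e_i\quad(0\le i<s).
\]
Let $g$ be the largest gap, with $g=0$ if there are none. We call $n$ \emph{exceptional} if $E_0$ is a line bundle, $\Sym^2E_+\ne0$, and $n$ is the lowest degree occurring in $\Sym^2E_+$. This degree is $2e_1$, unless $e_1$ is odd and $E_{e_1}$ is a line bundle, in which case it is $e_1+e_2$.

\begin{theorem}\label{T:pair}
Let $n>0$. The map $\omega\mapsto(D,\ell)$, from degree $n$ $\gE$-valued $k$-forms to Spencer pairs of type $(n,k)$, is injective. Moreover:
\begin{enumerate}
\item if $n>g$ is not exceptional, the map is bijective;
\item if $n>g$ is exceptional, its cokernel is isomorphic to
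\[
\Omega^k\bigl(M,(\Sym^2E_+)_n\otimes E_0^*\bigr);
\]
\item if $k\le\dim M$, the map is not surjective when $n=d_{i+1}-d_i$ or $n=e_{i+1}-e_i$ for some $i\geq1$, nor when $n=e_1$ and $\operatorname{rank}E_0\geq2$.
\end{enumerate}
\end{theorem}

We first reduce the problem to the isotropy algebra. An \emph{isotropy cocycle} of type $(n,k)$ is a degree $n$ linear map $\gamma:\fk\to\Omega(M,E)$ that sends Lie derivatives to $k$-forms and insertions to $(k-1)$-forms, and satisfies the Leibniz rule and
\begin{equation}\label{isococycle}
\gamma([\zeta,\zeta'])=\bar\zeta\,\gamma(\zeta')-(-)^{\zeta\zeta'}\bar\zeta'\gamma(\zeta).
\end{equation}
It is \emph{trivial} if $\gamma(\zeta)=\bar\zeta\theta$ for some $\theta\in\Omega^k(M,E_n)$.

\begin{proposition}\label{P:shapiro}
For a Spencer pair $S$, put $\gamma_S(\zeta):=S(\zeta)|_M$. Then $S\mapsto\gamma_S$ induces an isomorphism between the cokernel of $\omega\mapsto S_\omega$ and the space of isotropy cocycles modulo trivial ones.
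\end{proposition}

\begin{proof}
By \eqref{bar} and \eqref{cocycle}, $\gamma_S$ is an isotropy cocycle. By Theorem \ref{T:triple}, it is trivial iff $S$ comes from a form. It remains to show that every isotropy cocycle $\gamma$ is of the form $\gamma_S$.

Extend $\gamma$ to $\fg_-$ by zero on $\fa$. Using Lemma \ref{L:taylor}, define $S(\xi)$ by
\[
\bigl(\alpha_1\cdots\alpha_rS(\xi)\bigr)|_M=\gamma\bigl([\alpha_1,\dots[\alpha_r,\xi]\dots]\bigr),\qquad r\ge0 .
\]
The right hand side is indeed a cochain on $\fa$, because $\fa$ is abelian and the commutator is $\Omega(M)$-bilinear. Comparing Taylor coefficients, we see that $S$ is $\Omega(M)$-linear, that it vanishes on $\fa$, and that $\alpha S(\xi)=S([\alpha,\xi])$ for $\alpha\in\fa$. Put
\[
T(\xi,\eta):=S([\xi,\eta])-\xi S(\eta)+(-)^{\xi\eta}\eta S(\xi).
\]
Then $T$ vanishes when one entry is in $\fa$, and $T(\zeta,\zeta')|_M=0$ for $\zeta,\zeta'\in\fk$ by \eqref{isococycle}. Hence $T(\xi,\eta)|_M=0$ for all $\xi,\eta$. The identity $\alpha S(\xi)=S([\alpha,\xi])$ and the Jacobi identity give
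\[
\alpha T(\xi,\eta)=T([\alpha,\xi],\eta)+(-)^{\alpha\xi}T(\xi,[\alpha,\eta]).
\]
By induction, all Taylor coefficients of $T(\xi,\eta)$ vanish. So $S$ is a Spencer pair, and $\gamma_S=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pair}]
Since $n>0$ and $E_0\ne0$, a form $\theta\in\Omega(M,E_n)$ is determined by the $\varphi\theta$ with $\varphi\in\Gamma(\Hom(E_n,E_0))$. So a trivial cocycle determines its $\theta$, and injectivity follows from Theorem \ref{T:triple}.

Work over a chart $U$ as in Section \ref{SS:split}, with coordinates $x^i$. Let $\fp$ be the real span of the negative degree operators among $L_{m\partial_a}$, $i_{m\partial_a}$ ($m$ non-constant) and $L_{m\varphi}$ ($m$ arbitrary). It is a finite dimensional graded Lie algebra, and $\Omega(U)\cdot\fk=\Omega(U)\otimes\fp$. Write $\Omega(U,E)=W\otimes\Omega(U)$, with forms on the right, so that endomorphisms act on the first factor without signs. By Lemma \ref{L:linear}, an isotropy cocycle over $U$ is the same as a map
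\[
\fp\ni\zeta\longmapsto\textstyle\sum_I\gamma_I(\zeta)\otimes dx^I
\]
with the prescribed form degrees, where each $\gamma_I$ is a smooth function on $U$ with values in the degree $n$ linear maps $\fp\to W$ satisfying \eqref{isococycle}. Such linear maps are studied in Appendix \ref{A}.

In case (1), Lemma \ref{L:vanish} gives $\gamma_I(\zeta)=\bar\zeta\theta_I$ at each point. Here $\theta_I$ is unique and depends linearly on $\gamma_I$, so it is smooth. By uniqueness, the local forms $\sum_I\theta_I\otimes dx^I$ glue. Hence every isotropy cocycle is trivial.

In case (2), attach to $\gamma$ the expression $\psi\gamma(\varphi)$, for $\psi,\varphi\in\Gamma(\Hom(E_+,E_0))$. It is $C^\infty(M)$-bilinear and graded symmetric, so it defines an element of $\Omega^k(M,(\Sym^2E_+)_n\otimes E_0^*)$. By Lemma \ref{L:vanish} and the argument just given, this element vanishes iff $\gamma$ is trivial. By the same lemma, every element is obtained locally. Since cocycles can be multiplied by functions on $M$, a partition of unity shows that every element is obtained globally.

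In case (3), Lemma \ref{L:gaps} gives a non-trivial cocycle $\gamma_0:\fp\to W$ vanishing on insertions. Let $\beta\neq0$ be a $k$-form with compact support in $U$. Then $\gamma_0\otimes\beta$, extended by zero, is a non-trivial isotropy cocycle.

In all three cases we conclude by Proposition \ref{P:shapiro}.
\end{proof}

\begin{corollary}
Let $\gE$ be generated in degree zero. Forms and Spencer pairs are equivalent in every degree $n>g$. They are equivalent for all $n>0$ and all $k$ iff the positive degree coordinates of $\gM$ all have the same degree.
\end{corollary}

\begin{proof}
There is no exceptional degree, so this follows from (1) and (3).
\end{proof}

\begin{example}
The exceptional degree already occurs over a point. Let $\gM$ be a point, and let $E$ have a basis $w_0,w_2$ with degrees $0,2$. Then $g=2$, and $\fD_-(\gE)$ is spanned by $\varphi:w_2\mapsto w_0$. The assignment $D(\varphi)=w_2$ is a Spencer pair of type $(4,0)$, although $E_4=0$.
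\end{example}

\section{Iterated Spencer Data}\label{S:cochains}

The values of $D$ and $\ell$ are again forms on $\gM$. Ordinary forms on $M$ are obtained by taking Spencer data repeatedly. Lemma \ref{L:taylor} does this by means of a splitting, and we now do it without one. For a form $\omega$, and $\xi_1,\dots,\xi_r\in\fg_-$, put
\begin{equation}\label{comega}
c_\omega(\xi_1,\dots,\xi_r):=\frac1{r!}\sum_{\pi\in S_r}\epsilon(\pi)\,\bigl(\xi_{\pi(1)}\cdots\xi_{\pi(r)}\,\omega\bigr)|_M .
\end{equation}
This is a Spencer cochain on $\fg_-$, which we call the \emph{iterated Spencer data} of $\omega$. Its first components are
\[
c_\omega()=\theta,\qquad c_\omega(L_\bX)=D(\bX)|_M,\qquad c_\omega(i_X)=\ell(X)|_M .
\]
For any splitting, its restriction to $\fa$ consists of the Taylor coefficients of $\omega$.

\subsection{A generating function}
Signs are best handled by auxiliary parameters. Given homogeneous $\xi_1,\dots,\xi_r\in\fg_-$, let $\Lambda$ be the graded commutative algebra on generators $t_1,\dots,t_r$, where $t_i$ has the parity of $\xi_i$ and $t_i^2=0$. Extend operators to $\Lambda\otimes\Omega(\gM,\gE)$ by the Koszul rule. Extend cochains by graded symmetry and $c(\lambda\xi,\dots)=\lambda c(\xi,\dots)$, $\lambda\in\Lambda$. Then \eqref{comega} remains valid. The operator
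\[
x:=t_1\xi_1+\dots+t_r\xi_r
\]
is even and nilpotent. For $v\in\Lambda\otimes\fg_-$, put
\[
c(e^{-x}):=\sum_{j\geq0}\frac{(-)^j}{j!}\,c(x^j),\qquad c(v,e^{-x}):=\sum_{j\geq0}\frac{(-)^j}{j!}\,c(v,x^j),
\]
where, inside a multilinear map, $x^j$ stands for $j$ entries equal to $x$. Finally, let $R_x:=[-,x]$.

An identity involving $x$ yields a multilinear identity in the $\xi_i$ when we take the coefficient of $t_r\cdots t_1$. All the signs that we will need come from the rule
\begin{multline}\label{polar}
\eta\,(t_{\pi(1)}\xi_{\pi(1)})\cdots(t_{\pi(r)}\xi_{\pi(r)})\\
=(-)^{\eta(\xi_1+\dots+\xi_r)}\,\epsilon(\pi)\;t_r\cdots t_1\;\eta\,\xi_{\pi(1)}\cdots\xi_{\pi(r)},
\end{multline}
where $\eta\in\fg$. The same rule holds when the factors are combined, in this order, by commutators or as entries of a cochain.

\begin{lemma}\label{L:exp}
For every form $\omega$ and every $v\in\Lambda\otimes\fg_-$,
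\[
c_\omega(e^{-x})=(e^{-x}\omega)|_M,\qquad c_\omega(v,e^{-x})=\bigl((h(R_x)v)\,e^{-x}\omega\bigr)|_M .
\]
\end{lemma}

\begin{proof}
The first identity is clear. By \eqref{comega}, $c_\omega(v,e^{-x})$ is obtained by applying to $\omega$ the operator
\[
\sum_{i,j\geq0}\frac{(-x)^i\,v\,(-x)^j}{(i+j+1)!}=\int_0^1e^{-\tau x}\,v\,e^{-(1-\tau)x}\,d\tau=\Bigl(\int_0^1e^{\tau R_x}v\,d\tau\Bigr)e^{-x}
\]
and restricting to $M$. The last integral is $h(R_x)v$.
\end{proof}

\subsection{Invariant cochains}

\begin{definition}
A Spencer cochain $c$ on $\fg_-$ is \emph{invariant} if, for all $\zeta\in\fk$, $r\geq0$ and $\xi_1,\dots,\xi_r\in\fg_-$,
\begin{multline}\label{inv}
\bar\zeta\,c(\xi_1,\dots,\xi_r)=\sum_{j=0}^r\frac{(-)^jB_j}{j!\,(r-j)!}\sum_{\pi\in S_r}\epsilon(\pi)\\
\cdot c\bigl([\dots[\zeta,\xi_{\pi(1)}],\dots,\xi_{\pi(j)}],\ \xi_{\pi(j+1)},\dots,\xi_{\pi(r)}\bigr).
\end{multline}
\end{definition}

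For $r=0$ this is \eqref{extra}. For $r=1$ it reads $\bar\zeta c(\xi)=c(\zeta,\xi)+\frac12c([\zeta,\xi])$. The name is taken from \cite{O26}.

\begin{theorem}\label{T:cochain}
The map $\omega\mapsto c_\omega$ is a bijection between degree $n$ $\gE$-valued $k$-forms on $\gM$ and invariant Spencer cochains of type $(n,k)$ on $\fg_-$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:exp} to $v=h(R_x)^{-1}\zeta$. By \eqref{bar},
\[
\bar\zeta\,c_\omega(e^{-x})=(\zeta e^{-x}\omega)|_M=\sum_{j\geq0}\frac{B_j}{j!}\,c_\omega(R_x^j\zeta,e^{-x}).
\]
By \eqref{polar}, the coefficient of $t_r\cdots t_1$ in this identity is \eqref{inv}, multiplied by $(-)^{r+\zeta(\xi_1+\dots+\xi_r)}$. So $c_\omega$ is invariant.

In view of Lemma \ref{L:taylor}, it remains to prove that an invariant cochain $c$ whose restriction to $\fa$ vanishes is zero. By assumption $c()=0$. Suppose that the components with at most $r$ entries vanish. Then the only term left in \eqref{inv} is the one with $j=0$, and we get $c(\zeta,\xi_1,\dots,\xi_r)=0$. So the component with $r+1$ entries vanishes when one entry is in $\fk$. It also vanishes when all entries are in $\fa$, hence it is zero.
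\end{proof}

\section{Compatible Forms on $\N Q$-manifolds of Arbitrary Degree}\label{S:comp}

\subsection{Higher derived brackets}
From now on, $\bQ$ is a homological derivation of $\gE$, with symbol $Q$. It makes $E$ into a complex, with differential $\partial:=\overline\bQ$. The \emph{anchor} $\rho:\fX_-(\gM)\to\fX(M)$ is given by $\rho(X)f=[Q,X]f$ if $|X|=-1$, and vanishes in lower degrees. We consider two families of graded symmetric operations. Each consists of brackets $\{\cdots\}$ and of maps $\nabla(\cdots)$ with values in derivations of $E$. In both, the empty bracket is zero and $\nabla()=\partial$.

\medskip
\noindent\emph{The split case.} Fix a splitting, and let $P:\fD(\gE)\to\Gamma(V)$ be the projection along derivations tangent to $M$. For $a_1,\dots,a_r\in\Gamma(V)$, put
\begin{equation}\label{voronov}
\begin{aligned}
\{a_1,\dots,a_r\}&:=P[\dots[\bQ,a_1],\dots,a_r],\\
\nabla(a_1,\dots,a_r)&:=\overline{(1-P)[\dots[\bQ,a_1],\dots,a_r]}.
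\end{aligned}
\end{equation}
These are Voronov's brackets \cite{Vo05}. Together with $\rho$, they form the $L_\infty$-algebroid structure on $V$ which is equivalent to $Q$ (see \cite{BP}; we use the convention where brackets are symmetric and have degree one). The maps $\nabla$ are the components of the representation up to homotopy on $E$ which is equivalent to $\bQ$. Indeed, $\nabla(a_1,\dots,a_r)e$ is, up to sign, a Taylor coefficient of $\bQ e$, for $e\in\Gamma(E)$. In this case we put $\fh:=\fa$.

\medskip
\noindent\emph{The intrinsic case.} For $\bX\in\fD_-(\gE)$, put $\delta\bX:=[\bQ,\bX]$ if $|\bX|=-1$, and $\delta\bX:=0$ if $|\bX|<-1$. Getzler's brackets \cite{G10} on $\fD_-(\gE)$ are $\{\bX\}:=[\bQ,\bX]-\delta\bX$ and, for $r\geq2$,
\begin{equation}\label{getzler}
\{\bX_1,\dots,\bX_r\}:=-\frac{B_{r-1}}{(r-1)!}\sum_{\pi\in S_r}\epsilon(\pi)\,[\dots[\delta\bX_{\pi(1)},\bX_{\pi(2)}],\dots,\bX_{\pi(r)}].
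\end{equation}
For $r\geq3$ the sign is opposite to the one printed in \cite{G10}, in agreement with the correction in \cite[Section 4.1]{LP}. We put
\begin{equation}\label{fat}
\nabla(\bX):=\overline{\delta\bX},\qquad \nabla(\bX_1,\dots,\bX_r):=0\quad\text{for } r\geq2 .
\end{equation}
In this case we put $\fh:=\fg_-$.

\medskip
In either case, the symbol $\{X_1,\dots,X_r\}$ of a bracket is the analogous bracket of the symbols, formed with $Q$. We extend the operations to $\fh$ by graded symmetry and
\begin{equation}\label{extension}
\begin{gathered}
\{L_{\bX_1},\dots,L_{\bX_r}\}:=L_{\{\bX_1,\dots,\bX_r\}},\\
\{L_{\bX_1},\dots,L_{\bX_{r-1}},i_{X_r}\}:=i_{\{X_1,\dots,X_r\}},\\
\nabla(L_{\bX_1},\dots,L_{\bX_r}):=L_{\nabla(\bX_1,\dots,\bX_r)},\qquad \nabla(i_X):=i_{\rho(X)},
\end{gathered}
\end{equation}
all other components being zero. The operators in the last line act on $\Omega(M,E)$.

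The next lemma is, in our situation, the generating function form of Bandiera's formulas \cite{B15}.

\begin{lemma}\label{L:conj}
Let $x=\sum_it_i\xi_i$ with $\xi_i\in\fh$, and put $v:=\sum_{j\geq1}\{x^j\}/j!$. Then
\[
e^{-x}L_\bQ\,e^x=h(R_x)v+w,
\]
where $w\in\Lambda\otimes\fg$ is tangent to $M$ and $\bar w=\sum_{j\geq0}\nabla(x^j)/j!$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be an odd parameter. By \eqref{cartan}, the map $\bX+\bY\varepsilon\mapsto L_\bX+i_Y$ preserves commutators. It also preserves degrees and tangency to $M$. It follows that the operations \eqref{extension} are given by the same formulas as the operations on derivations, with $\bQ$ replaced by $L_\bQ$, and $P$ by the projection of $\fg$ onto $\fa$ along operators tangent to $M$. Note also that $e^{-x}L_\bQ e^x=e^{R_x}L_\bQ$.

In the split case, \eqref{voronov} gives $v=P(e^{R_x}L_\bQ)$. Since $\fa$ is abelian, $h(R_x)v=v$. So $w=(1-P)e^{R_x}L_\bQ$, which has the stated properties.

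In the intrinsic case, \eqref{getzler} gives
\[
v=[L_\bQ,x]-\sum_{j\geq0}\frac{B_j}{j!}R_x^j\,\delta x=[L_\bQ,x]-h(R_x)^{-1}\delta x .
\]
Since $e^{R_x}L_\bQ=L_\bQ+h(R_x)[L_\bQ,x]$, we find $w=L_\bQ+\delta x$. This involves Cartan operators of non-negative degree only, so it is tangent to $M$. By \eqref{fat}, $\bar w$ is as stated.
\end{proof}

\subsection{The compatibility condition}
For a Spencer cochain $c$ on $\fh$, define multilinear maps $\mathsf dc$ by the Chevalley--Eilenberg formula
\begin{multline}\label{CE}
(\mathsf dc)(\xi_1,\dots,\xi_r):=(-)^{\xi_1+\dots+\xi_r}\\
\cdot\sum_{I\sqcup J=\{1,\dots,r\}}(-)^{\#I}\,\epsilon(I,J)\Bigl(\nabla(\xi_I)\,c(\xi_J)+c\bigl(\{\xi_I\},\xi_J\bigr)\Bigr),
\end{multline}
where $I$ and $J$ may be empty. By \eqref{extension}, this involves only the brackets, the anchor, the maps $\nabla$, and the Cartan calculus of $E$-valued forms on $M$.

\begin{theorem}\label{T:CE}
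Let $\gE$ be a graded vector bundle over an $\N$-manifold, $\bQ$ a homological derivation of $\gE$, and $\omega$ an $\gE$-valued form. Both in the split case and in the intrinsic case,
\[
c_{L_\bQ\omega}=\mathsf dc_\omega\quad\text{on }\fh .
\]
In particular, $\omega$ is compatible with $\bQ$ iff $\mathsf dc_\omega=0$.
\end{theorem}

\begin{proof}
Let $x,v,w$ be as in Lemma \ref{L:conj}. By that lemma, Lemma \ref{L:exp} and \eqref{bar},
\begin{align*}
c_{L_\bQ\omega}(e^{-x})&=(e^{-x}L_\bQ\,\omega)|_M=\bigl((w+h(R_x)v)\,e^{-x}\omega\bigr)|_M\\
&=\bar w\,c_\omega(e^{-x})+c_\omega(v,e^{-x}).
\end{align*}
The terms of order $r$ in $x$, multiplied by $(-)^r$, give
\[
\frac1{r!}\,c_{L_\bQ\omega}(x^r)=\sum_{j=0}^r\frac{(-)^j}{j!\,(r-j)!}\Bigl(\nabla(x^j)\,c_\omega(x^{r-j})+c_\omega\bigl(\{x^j\},x^{r-j}\bigr)\Bigr).
\]
Take the coefficient of $t_r\cdots t_1$. On the left we get $c_{L_\bQ\omega}(\xi_1,\dots,\xi_r)$. On the right, each term is built from the odd operator $L_\bQ$ followed by $r$ copies of $x$, so \eqref{polar} produces the common sign $(-)^{\xi_1+\dots+\xi_r}$. Each decomposition $I\sqcup J$ with $\#I=j$ arises from $j!\,(r-j)!$ permutations, and it comes with the sign $\epsilon(I,J)$. This gives \eqref{CE}. The last claim follows because a form is determined by its cochain on $\fh$ (Lemma \ref{L:taylor}).
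\end{proof}

For $E_+=0$, the two cases of Theorem \ref{T:CE} provide the two sets of formulas conjectured in \cite[Remark 19]{V16}. If $\omega$ has degree $n$, only the equations with $|\xi_1|+\dots+|\xi_r|\geq-n-1$ can be non-trivial. So only brackets with at most $n+1$ entries occur. Combining Theorem \ref{T:CE} with Theorem \ref{T:cochain} and Lemma \ref{L:taylor}, we obtain the following.

\begin{corollary}\label{C:spencer}
Let $(\gE,\bQ)$ be as in Theorem \ref{T:CE}, and let $n,k\geq0$. There are one-to-one correspondences between
\begin{itemize}
\item degree $n$ $\gE$-valued $k$-forms compatible with $\bQ$,
\item invariant Spencer cochains $c$ of type $(n,k)$ on $\fg_-$ such that $\mathsf dc=0$, where $\mathsf d$ is formed with Getzler's brackets, and
\item for any given splitting, Spencer cochains $c$ of type $(n,k)$ on $\fa$ such that $\mathsf dc=0$, where $\mathsf d$ is formed with the $L_\infty$-algebroid $V$ and its representation up to homotopy $E$.
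\end{itemize}
\end{corollary}

\subsection{Low degrees}

\begin{example}
Let $\gM=A[1]$, for a Lie algebroid $A$, and let $E=E_0\oplus E_1$. Then $\fD_-(\gE)$ is concentrated in degree $-1$, and it is an extension of $\Gamma(A)$ by $\Gamma(\Hom(E_1,E_0))$. The only non-zero Getzler bracket is $\{\bX,\bY\}=[[\bQ,\bX],\bY]$. This is the fat algebroid of \cite{GM}, and $\nabla$ is its representation on the complex $E$. An invariant cochain of type $(1,k)$ is a triple $(D,\ell,\theta)$, with $\theta$ valued in $E_1$ and $D,\ell$ valued in $E_0$, which satisfies the Leibniz rule and $D(\varphi)=\varphi\theta$ for $\varphi\in\Gamma(\Hom(E_1,E_0))$. The equation $\mathsf dc=0$ with one entry reads
\[
\partial D(\bX)=L_{\nabla(\bX)}\theta,\qquad \partial\ell(X)=i_{\rho(X)}\theta,
\]
and with two entries it reads
\begin{align*}
D(\{\bX,\bY\})&=L_{\nabla(\bX)}D(\bY)-L_{\nabla(\bY)}D(\bX),\\
\ell(\{X,Y\})&=L_{\nabla(\bX)}\ell(Y)+i_{\rho(Y)}D(\bX),\\
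0&=i_{\rho(X)}\ell(Y)+i_{\rho(Y)}\ell(X).
\end{align*}
Up to sign conventions, these are the five IM equations of \cite{DE}. For $E_1=0$ they define Spencer operators, and we recover the theorem in \cite[Section 5.1]{V16}.
\end{example}

\begin{example}
Let $\omega$ be a scalar form of degree two on an $\N Q$-manifold of any degree, and write $c(X,\dots)$ for $c_\omega(L_X,\dots)$. The components of $\mathsf dc_\omega=0$ on Lie derivatives are
\begin{align*}
c(\{X,Z\})&=L_{\rho(X)}c(Z)+c(\{Z\},X),\\
c(\{X_1,X_2,X_3\})&=\sum_{\text{cyclic}}\Bigl(c(\{X_1,X_2\},X_3)-L_{\rho(X_1)}c(X_2,X_3)\Bigr),
\end{align*}
where $X$ and the $X_i$ have degree $-1$, and $Z$ has degree $-2$. The remaining equations are the components of \eqref{CE} in which some of these Lie derivatives are replaced by insertions.
\end{example}

\appendix

\section{Cocycles of the Isotropy Algebra}\label{A}

We use the notation in the proof of Theorem \ref{T:pair}, and write $m\varphi$ for $L_{m\varphi}$. Let $W^i$ be the component of $W$ of degree $e_i$, and $W_+:=\bigoplus_{i\geq1}W^i$. Then $\fp=\fu\oplus\fj$, where
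\[
\fu=\bigoplus_{i<j}\fu_{ij},\qquad \fu_{ij}:=\Hom(W^j,W^i),
\]
and $\fj$ is the kernel of $\zeta\mapsto\bar\zeta$. The ideal $\fj$ is spanned by the negative degree operators $L_{m\partial_b}$, $i_{m\partial_b}$, $m\varphi$, with $m$ a non-constant monomial and $\varphi$ in some $\fu_{ij}$. In this appendix, a \emph{cocycle} is a degree $n$ linear map $\gamma:\fp\to W$ satisfying \eqref{isococycle}. It is \emph{trivial} if $\gamma(\zeta)=\bar\zeta\theta$ for some $\theta\in W$. When $\fj=0$ and $W$ is even, these cocycles are governed by Kostant's theorem \cite{K61}. We give a direct argument, valid in general.

\begin{lemma}\label{L:vanish}
Let $n>g$. If $n$ is not exceptional, every cocycle is trivial. If $n$ is exceptional, sending $\gamma$ to the bilinear map $(\psi,\varphi)\mapsto\psi\gamma(\varphi)$ on $\Hom(W_+,W^0)$ identifies cocycles modulo trivial ones with $(\Sym^2W_+)_n\otimes(W^0)^*$.
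\end{lemma}

\begin{proof}
A cocycle $\gamma$ maps all elements of a given degree to zero or into a single $W^p$. We will repeatedly use that no non-zero element of $W^p$, $p\geq1$, is annihilated by the whole of $\fu_{0p}$.

\smallskip
\emph{Step 1: $\gamma$ vanishes on $\fj$.} By \eqref{isococycle}, $\gamma$ vanishes on $[\fj,\fj]$, and $\gamma([\psi,\zeta])=\psi\gamma(\zeta)$ for $\psi\in\fu$, $\zeta\in\fj$. So, if $\gamma(\fj)\neq0$, then $\gamma(\fj)$ contains a non-zero element of $W^0$. It is therefore enough to consider $\zeta\in\fj$ of degree $-n$, for which $\gamma(\zeta)\in W^0$.

Let $|m\partial_b|=-n$. As $m$ is non-constant, some $z^a$ has smaller degree than $z^b$. Choose such a $z^a$ of maximal degree. Then $|z^a|\geq|z^b|-g>|m|$, so that
\[
L_{m\partial_b}=[L_{m\partial_a},L_{z^a\partial_b}]\quad\text{and}\quad i_{m\partial_b}=[L_{m\partial_a},i_{z^a\partial_b}]
\]
belong to $[\fj,\fj]$.

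Let $|m\varphi|=-n$, with $\varphi\in\fu_{ij}$. Then $e_j-e_i>g$, hence $j\geq i+2$. So $\varphi$ is a sum of products $\varphi'\varphi''$, with $\varphi'\in\fu_{i,j-1}$ and $\varphi''\in\fu_{j-1,j}$. We have $|m\varphi'|\leq g-n<0$, so $m\varphi'\in\fj$, and
\[
\gamma(m\varphi'\varphi'')=\pm\gamma([\varphi'',m\varphi'])=\pm\varphi''\gamma(m\varphi')\in W^0\cap W^{j-1}=0 .
\]

\smallskip
\emph{Step 2: after subtracting a trivial cocycle, each $\gamma(\fu_{ij})$ is zero or lies in some $W^p$ with $p\neq i$.} The case $p=i$ occurs only if $n=e_j$. Assume that $n=e_j$ for some $j$. Then $j\geq2$, because $n>g\geq e_1$. Let $0<l<j$, $\psi\in\fu_{0l}$ and $\varphi\in\fu_{lj}$. The $W^0$-component of \eqref{isococycle} is
\begin{equation}\label{step2}
\gamma(\psi\varphi)=\psi\gamma(\varphi).
\end{equation}
So $\psi\gamma(\varphi)=0$ whenever $\psi\varphi=0$, that is, $\gamma(\varphi)\in\operatorname{im}\varphi$. For fixed $\lambda\in(W^j)^*$, the endomorphism $w\mapsto\gamma(\lambda(\cdot)w)$ of $W^l$ thus preserves every line. Hence it is a scalar, which depends linearly on $\lambda$. This means that $\gamma(\varphi)=\varphi\theta_l$ on $\fu_{lj}$, for some $\theta_l\in W^j$. By \eqref{step2}, the same formula holds on $\fu_{0j}$, so $\theta_l$ does not depend on $l$. Subtracting the corresponding trivial cocycle makes $\gamma$ vanish on $\fu_{ij}$ for all $i<j$, and does not change it on $\fj$.

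\smallskip
\emph{Step 3: now $\gamma$ vanishes on $\fu'':=\bigoplus_{1\leq i<j}\fu_{ij}$.} Let $\varphi\in\fu_{ij}$ with $i\geq1$, and let $\gamma(\varphi)\in W^p$ with $p\ne i$. If $p=0$, then $e_j-e_i=n>g$. So $\varphi$ is a sum of commutators $[\varphi',\varphi'']$, with $\varphi'\in\fu_{i,j-1}$ and $\varphi''\in\fu_{j-1,j}$, and \eqref{isococycle} gives $\gamma(\varphi)\in W^0\cap(W^i+W^{j-1})=0$. If $p\geq1$, then $[\psi,\varphi]=0$ for every $\psi\in\fu_{0p}$. Hence $\psi\gamma(\varphi)=\pm\varphi\gamma(\psi)\in W^0\cap W^i=0$, and again $\gamma(\varphi)=0$.

\smallskip
\emph{Step 4: the remaining component.} At this point $\gamma$ is determined by its restriction to the abelian subalgebra $\fu':=\Hom(W_+,W^0)$. This restriction takes values in $W_+$, and
\begin{equation}\label{symm}
\psi\gamma(\varphi)=(-)^{\psi\varphi}\varphi\gamma(\psi),\qquad\psi,\varphi\in\fu' .
\end{equation}
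Suppose that $\dim W^0\geq2$, and let $\varphi$ be homogeneous of rank one. By \eqref{symm}, $\psi\gamma(\varphi)=0$ for all $\psi$ with image in a fixed line other than $\operatorname{im}\varphi$. Hence $\gamma(\varphi)=0$, and so $\gamma=0$.

Suppose that $\dim W^0=1$, and identify $W$ with $\R\oplus W_+\subset\Sym W_+$. The action of $\fu$ on $W$ extends to an action on $\Sym W_+$ by derivations, in which $\fu'$ acts by the derivations with constant coefficients. Equation \eqref{symm} then says that $\gamma(\varphi)=\varphi q$ for all $\varphi\in\fu'$, for a unique $q\in(\Sym^2W_+)_n$. For $\chi\in\fu''$ and $\varphi\in\fu'$, equation \eqref{isococycle} reads $[\chi,\varphi]q=\chi\varphi q$. Thus $\varphi\chi q=0$ for all $\varphi$, that is, $\chi q=0$. Conversely, if $q\in(\Sym^2W_+)_n$ is annihilated by $\fu''$, then $\zeta\mapsto\bar\zeta q$ is a $W$-valued cocycle. The bilinear map $\psi\gamma(\varphi)=\psi\varphi q$ determines $q$, and it vanishes for trivial cocycles. So cocycles modulo trivial ones identify with the degree $n$ elements of $\Sym^2W_+$ annihilated by $\fu''$.

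\smallskip
\emph{Step 5: the elements of $\Sym^2W_+$ annihilated by $\fu''$ form its component of lowest degree.} That component is annihilated for degree reasons. Conversely, let $q$ be homogeneous with $\fu''q=0$, and let $w_\alpha$ be a homogeneous basis of $W_+$. Then
\[
w_\alpha\,\frac{\partial q}{\partial w_\beta}=0\qquad\text{whenever }|w_\alpha|<|w_\beta| .
\]
A product of two non-zero homogeneous elements of $W_+$ vanishes only if they are odd and proportional. If $W^1$ is not an odd line, it follows that $\partial q/\partial w_\beta=0$ for $w_\beta\notin W^1$, so $q\in\Sym^2W^1$. If $W^1$ is an odd line, then $\partial q/\partial w_\beta\in W^1$ for $w_\beta\notin W^1$. For $w_\beta\notin W^1\oplus W^2$ this derivative is also annihilated by $W^2$, hence it vanishes. So $q\in W^1\cdot W^2$, where $W^2=0$ if $s=1$. In both cases $q$ lies in the component of lowest degree.
\end{proof}

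\begin{lemma}\label{L:gaps}
If $n$ is one of the gaps listed in Theorem \ref{T:pair}(3), there is a non-trivial cocycle that vanishes on insertions.
\end{lemma}

\begin{proof}
Since $\fp$ annihilates $W^0$, every degree $n$ linear map $\fp\to W^0$ vanishing on $[\fp,\fp]$ is a cocycle.

Let $n=d_{i+1}-d_i$, and choose $z^a,z^b$ of degrees $d_i,d_{i+1}$. The basis element $L_{z^a\partial_b}$ can occur in a commutator of basis elements of $\fp$ only through $[z^a\partial_c,z^c\partial_b]$ with $|z^a|<|z^c|<|z^b|$, and there is no such $z^c$. So the coefficient of $L_{z^a\partial_b}$, times a non-zero vector of $W^0$, is a cocycle. It is not trivial, because trivial cocycles vanish on $\fj$.

Let $n=e_{i+1}-e_i$. The projection $\fp\to\fu_{i,i+1}$ vanishes on commutators. Its composition with any linear map $\lambda:\fu_{i,i+1}\to W^0$ is therefore a cocycle. A trivial cocycle restricts on $\fu_{i,i+1}$ to $\varphi\mapsto\varphi\theta\in W^i$. If $i\geq1$, no non-zero $\lambda$ is of this form. If $i=0$, the maps of this form make up a space of dimension $\dim W^1$, while the space of all $\lambda$ has dimension $(\dim W^0)^2\dim W^1$. The latter is larger when $\dim W^0\geq2$.
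\end{proof}

\end{document}
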